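\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assum}{Assumption}
\numberwithin{equation}{section}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\poly}{\mathfrak{p}^\pi}
\newcommand{\1}{\mathbf{1}}
\allowdisplaybreaks

\title{The sharp rate and the critical H\"older exponent in the weak approximation of stochastic functional differential equations}
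\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Euler--Maruyama scheme with mesh $h$ for non-degenerate stochastic functional differential equations whose drift and diffusion coefficients are H\"older continuous in the supremum norm, with exponents $\alpha_b$ and $\alpha_\sigma$. For $\alpha_\sigma>1/2$, we show that the L\'evy--Prokhorov error on the path space is at most of order $(h\log\frac1h)^{(\alpha_b\wedge\alpha_\sigma)/2}$, and that this order is attained for every pair of exponents. This improves the exponent $\frac{\alpha_b}{2}\wedge(\alpha_\sigma-\frac12)$ of Hamaguchi and Taguchi. For $\alpha_\sigma=1/2$, we prove uniqueness in law and convergence at a polynomial rate. For every $\alpha_\sigma<1/2$, we construct a uniformly elliptic scalar equation for which both uniqueness in law and convergence of the scheme fail. The proofs rest on extrapolation of generalized couplings.
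\end{abstract}

\textbf{Keywords:} Stochastic functional differential equation; Euler--Maruyama scheme; L\'evy--Prokhorov metric; uniqueness in law; generalized coupling.

\textbf{2020 Mathematics Subject Classification}: 34K50; 65C30; 60F17; 60H10.

\tableofcontents

\section{Introduction}

Consider the stochastic functional differential equation (SFDE)
\begin{equation}\label{eq_SFDE}
\diff X(t)=b(t,X)\,\diff t+\sigma(t,X)\,\diff W(t),\qquad t\ge0,
\end{equation}
where $\sigma$ is non-degenerate, and $b$ and $\sigma$ are H\"older continuous functions of the past of $X$ with exponents $\alpha_b$ and $\alpha_\sigma$. Let $\poly[X^\pi]$ be the linearly interpolated Euler--Maruyama scheme for a partition $\pi$ of $[0,T]$. We ask for which exponents $\poly[X^\pi]$ converges to $X$ in law on the path space, and how fast. Throughout the paper,
\begin{equation}\label{eq_rho}
\beta:=\alpha_b\wedge\alpha_\sigma,\qquad \varrho_\pi:=\sqrt{|\pi|\Big(1+\log\frac{T}{|\pi|}\Big)}.
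\end{equation}

Kulik and Scheutzow \cite{KuSc20} proved uniqueness in law for delay equations with $\alpha_\sigma>1/2$ by means of generalized couplings. Hamaguchi and Taguchi \cite{HaTa24} brought this method to numerical analysis. Their main theorem gives convergence for $\alpha_\sigma>1/2$ under local assumptions, together with a bound in the L\'evy--Prokhorov metric $d_\LP$. For bounded, globally H\"older continuous and uniformly elliptic coefficients, their bound is of order
\begin{equation}\label{eq_old}
\varrho_\pi^{\alpha_b}+\varrho_\pi^{2\alpha_\sigma-1}\Big(1+\log\frac T{|\pi|}\Big).
\end{equation}
They prove sharpness for Lipschitz $b$ and constant $\sigma$, where the second term is absent, and they ask whether their orders are optimal in general \cite[Section 4.3]{HaTa24}. We know of no later improvement of \eqref{eq_old} or of the condition $\alpha_\sigma>1/2$ for this class of equations.

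Our results for the same class are as follows.
\begin{itemize}
\item If $\alpha_\sigma>1/2$, the error in $d_\LP$ is $O(\varrho_\pi^\beta)$. This order is optimal, including the logarithm, for every pair of exponents. In particular the rate does not deteriorate to zero as $\alpha_\sigma\downarrow1/2$. For $\alpha_b=\alpha_\sigma=0.6$, the power of $|\pi|$ is $0.3$ instead of $0.1$.
\item If $\alpha_\sigma=1/2$, uniqueness in law and convergence still hold, with no smallness condition on the H\"older constant. In the bounded Lipschitz metric the error is $O(|\pi|^{\beta/2-\ep})$ for every $\ep>0$, and the exponent $\beta/2$ is optimal.
\item If $\alpha_\sigma<1/2$, uniqueness in law can fail, and the laws of the scheme need not converge at all.
\end{itemize}
The convergence statements and the estimate for $\alpha_\sigma>1/2$ are proved under the local assumptions of \cite{HaTa24}, without convexity of the domain. One exponent is left undetermined: for $\alpha_\sigma=1/2$ and $\alpha_b>1/3$, we only locate the best power of $|\pi|$ in $d_\LP$ between $1/6$ and $\beta/2$.

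For Markovian equations with $\alpha$-H\"older coefficients, the order $\alpha/2$ is classical for smooth functions of the terminal value \cite{MiPl91}; see also \cite{KoMe17}. Those proofs use the Kolmogorov equation or heat kernel estimates. Alfonsi, Jourdain and Kohatsu-Higa \cite{AlJoKH14} obtain Wasserstein bounds on the path space for smooth scalar diffusions, and Bao and Shao \cite{BaSh18} treat irregular path-dependent drifts by Girsanov's theorem. The threshold $1/2$ is caused by the path dependence. No H\"older threshold exists for uniqueness in law of elliptic Markovian equations \cite{StVa79}, and Han \cite{Han26} recently showed that none exists for the non-degenerate stochastic heat equation with a pointwise coefficient.

Let us describe the method. The scheme solves \eqref{eq_SFDE} up to an error $\delta^{\alpha_\sigma}$ in the diffusion coefficient, where $\delta\approx\varrho_\pi$. Following \cite{HaMaSc11,KuSc20,HaTa24}, one can absorb this error by a control that moves the path by at most $r$. Removing the control by Girsanov's theorem costs $\delta^{2\alpha_\sigma}/r$ in total variation, and the choice $r=\delta$ leads to \eqref{eq_old}. We use all dyadic radii $r$ together. The difference of two consecutive controls produces only a small displacement of the path, so it can be magnified by a large factor without leaving the class of approximate solutions. This gives an inequality for the worst possible error which improves itself under iteration. A midpoint construction then converts the estimate for test functions into one for $d_\LP$ without loss. At $\alpha_\sigma=1/2$ we extrapolate the densities instead of the controls. The two iterations are modelled, respectively, on Marchaud's inequality \cite{DeLo93} and on the decay of oscillation that follows from a Harnack inequality.

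Section \ref{section_pre} fixes the notation, and Section \ref{section_main} states the main theorem. Section \ref{section_remark} contains the lower bound and the counterexample. The main theorem is proved in Section \ref{section_proof} and applied to an interest rate model in Section \ref{section_example}. Two auxiliary lemmas are proved in the Appendix.

\section{Preliminaries}\label{section_pre}

\subsection{Notation}

The symbol $|\cdot|$ stands for the Euclidean or Frobenius norm, and $\|\cdot\|_\op$ for the operator norm. We equip $\cC_T:=C([0,T];\bR^n)$ with the supremum norm $\|\cdot\|$, and write $x_t:=x(\cdot\wedge t)$ and
\[
\varpi(t,x;h):=\sup\{|x(s)-x(r)|:0\le r\le s\le t,\ s-r\le h\}.
\]
We set $\dist(\cdot,\emptyset):=\infty$ and $\mu(f):=\int f\,\diff\mu$. All filtrations satisfy the usual conditions. If $M=\int_0^\cdot\Sigma\,\diff W$ is $\bR^n$-valued and $|\Sigma|\le G$, then by \cite[Lemma D.1]{HaTa24}
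\begin{equation}\label{eq_modulus}
\bP\Big(\varpi(T,M;h)\ge2G\sqrt{2nh\big(z+\log(T/h)\big)}\Big)\le4ne^{-z},\qquad z>0,\ 0<h\le T.
\end{equation}

\subsection{Metrics on probability laws}

For $F\subset\cC_T$, let $F^\ep:=\{x:\dist(x,F)\le\ep\}$. The L\'evy--Prokhorov metric is
\[
d_\LP(\mu,\nu):=\inf\{\ep>0:\mu(F)\le\nu(F^\ep)+\ep\text{ for all closed }F\}.
\]
This expression is symmetric in $\mu$ and $\nu$, and it metrizes weak convergence. The bounded Lipschitz metric $d_\BL(\mu,\nu)$ is the supremum of $|\mu(f)-\nu(f)|$ over all $f$ with $\sup|f|+\mathrm{Lip}(f)\le1$. One has $d_\BL\le2d_\LP$; see \cite[Sections 11.3 and 11.6]{Du02} for these facts. A random variable appearing as an argument of either metric stands for its law. Note that $d_\LP(\xi,\eta)\le\ep+\bP(\|\xi-\eta\|>\ep)$ for $\ep\ge0$.

\subsection{Weak solutions and the Euler--Maruyama scheme}

The data of \eqref{eq_SFDE} are an open set $D\subset\bR^n$, an initial law $\mu_0$ with $\mu_0(D)=1$, and progressively measurable coefficients $b$ and $\sigma$ with values in $\bR^n$ and $\bR^{n\times d}$. For each $T$, the coefficients are defined on $\Lambda_T[D]$, where
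\[
\Lambda_T[O]:=\{(t,x)\in[0,T]\times\cC_T:x(0)\in\supp\mu_0,\ x([0,t])\subset O\},
\]
and they are set to zero elsewhere. As in \cite{HaTa24}, a weak solution is required to have initial law $\mu_0$ and to stay in $D$ almost surely. Its restriction to $[0,T]$ is denoted by $X_T$.

Let $\pi=(t_k)_{k=0}^m$ be a partition of $[0,T]$ with mesh $|\pi|$. Let $\pi(t)$ be the last grid point in $[0,t]$, and $\poly[x]$ the linear interpolation of $(x(t_k))_{k=0}^m$. The Euler--Maruyama scheme consists of the grid values of the process
\begin{equation}\label{eq_EM}
\diff X^\pi(t)=b\big(\pi(t),\poly[X^\pi]\big)\,\diff t+\sigma\big(\pi(t),\poly[X^\pi]\big)\,\diff W(t),\qquad X^\pi(0)\sim\mu_0.
\end{equation}

\section{Main result: Sharp weak approximation of SFDEs}\label{section_main}

Fix $\alpha_b,\alpha_\sigma\in(0,1]$. We call an open set $O\subset D$ \emph{$T$-regular}, with constants $G_b,G_\sigma,H_b,H_\sigma,H_0\ge1$, if the following hold for all $(t,x),(t,y)\in\Lambda_T[O]$, $s\in[0,t]$ and $\varphi\in\{b,\sigma\}$:
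\begin{itemize}
\item[(G)] $|\varphi(t,x)|\le G_\varphi$;
\item[(C)] $|\varphi(t,x)-\varphi(t,y)|\le H_\varphi\|x_t-y_t\|^{\alpha_\varphi}$, and
$|\varphi(t,x)-\varphi(s,x)|\le H_\varphi\big(\varpi(t,x;t-s)+\sqrt{t-s}\big)^{\alpha_\varphi}$;
\item[(E)] $\sigma(t,x)\sigma(t,x)^\top\ge H_0^{-2}I$.
\end{itemize}

\begin{assum}\label{assum}
For every $T>0$, the domain $D$ is the union of an increasing sequence of $T$-regular sets.
\end{assum}

Assumption 1 of \cite{HaTa24} implies this one. It requires in addition that the sets be convex and that $\alpha_\sigma>1/2$.

\begin{theo}\label{theo_main}
Let Assumption \ref{assum} hold with $\alpha_b\in(0,1]$ and $\alpha_\sigma\in[\frac12,1]$. Let $X$ be a weak solution of \eqref{eq_SFDE}, let $T>0$, and let $\pi$ range over the partitions of $[0,T]$.
\begin{itemize}
\item[\rm(i)] $\poly[X^\pi]\to X_T$ weakly on $\cC_T$ as $|\pi|\downarrow0$. Consequently, uniqueness in law holds.
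\item[\rm(ii)] Suppose that $\alpha_\sigma>1/2$. For a $T$-regular set $O$, put
\[
\delta:=G_b|\pi|+4\sqrt n\,G_\sigma\varrho_\pi,\qquad
\Theta:=\max\big\{(H_0H_b)^{1/\alpha_b},(H_0H_\sigma^2)^{1/(2\alpha_\sigma-1)}\big\}.
\]
Then, with a constant $C$ depending only on $n,T,\alpha_b,\alpha_\sigma$,
\begin{equation}\label{eq_main}
d_\LP\big(X_T,\poly[X^\pi]\big)\le C\,\bP\Big(\inf_{t\le T}\dist\big(X(t),\bR^n\setminus O\big)\le3\delta\Big)+C(\Theta\delta)^{\alpha_b\wedge\alpha_\sigma}.
\end{equation}
\item[\rm(iii)] Suppose that $\alpha_\sigma=1/2$ and that $D=\bR^n$ is $T$-regular. For every $\ep\in(0,\frac13)$ there is $C_\ep$, independent of $\pi$, such that
\[
d_\BL\big(X_T,\poly[X^\pi]\big)\le C_\ep\varrho_\pi^{\alpha_b\wedge(\frac12-\ep)},\qquad
d_\LP\big(X_T,\poly[X^\pi]\big)\le C_\ep\varrho_\pi^{\alpha_b\wedge(\frac13-\ep)}.
\]
\end{itemize}
\end{theo}

\begin{cor}\label{cor_rate}
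In the setting of Theorem \ref{theo_main}, let $\alpha_\sigma>1/2$.
\begin{itemize}
\item[\rm(i)] If $D=\bR^n$ is $T$-regular, then $d_\LP(X_T,\poly[X^\pi])\le C\varrho_\pi^\beta$.
\item[\rm(ii)] Suppose that there are $T$-regular sets $O_R$, $R\ge1$, whose constants are at most $cR$. Suppose also that for every $q\ge1$ there is $c_q$ such that
\[
\bP\Big(\inf_{t\le T}\dist\big(X(t),\bR^n\setminus O_R\big)\le\Delta\Big)\le c_q(\Delta^q+R^{-q}),\qquad \Delta>0,\ R\ge1.
\]
Then $d_\LP(X_T,\poly[X^\pi])\le C_\gamma|\pi|^\gamma$ for every $\gamma\in(0,\beta/2)$.
\end{itemize}
\end{cor}

\begin{proof}
For (i), take $O=\bR^n$ in \eqref{eq_main}. For (ii), we may assume $|\pi|\le1$. Take $O=O_R$ with $R=|\pi|^{-\ep}$. Then $\delta\le CR\varrho_\pi$, and $\Theta$ is bounded by a constant times a fixed power of $R$. Choose first $\ep$ small and then $q$ large.
\end{proof}

\section{Remarks on the main result and its sharpness}\label{section_remark}

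\subsection{Comparison with the earlier estimate}

Corollary \ref{cor_rate} (i) raises the power of $|\pi|$ in \eqref{eq_old} whenever $\alpha_b>2\alpha_\sigma-1$. When $\alpha_b=2\alpha_\sigma-1$, which includes the Lipschitz case, it removes a logarithmic factor. In the remaining case the two orders agree, and Proposition \ref{prop_lower} shows that they are optimal.

The hypotheses of Corollary \ref{cor_rate} (ii) hold for coefficients of polynomial type on $\bR^n$ or $(0,\infty)^n$ under the moment condition of \cite[Corollary 3.3 (i)]{HaTa24}; this is checked in the proof of that corollary. Its exponent $\frac{\alpha_b}2\wedge(\alpha_\sigma-\frac12)$ therefore becomes $\beta/2$. If only a few moments are finite, the dependence on the constants of $O$ matters, and we do not claim that \eqref{eq_main} is then always smaller than the bound of \cite{HaTa24}.

\subsection{Sharpness of the rate}

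The second differences used below come from the lower bound for Brownian motion in \cite[Proposition 4.2]{HaTa24}. Here we build them into the coefficients.

\begin{prop}\label{prop_lower}
Let $\alpha_b,\alpha_\sigma\in(0,1]$. There is a scalar equation, with $D=\bR$ regular for every $T$ and with a unique solution $X$, such that
\[
2d_\LP\big(X_2,\poly[X^\pi]\big)\ge d_\BL\big(X_2,\poly[X^\pi]\big)\ge c\Big(\frac{\log m}m\Big)^{\beta/2}
\]
for some $c>0$ and all large $m$, where $\pi=(k/m)_{k=0}^{2m}$.
\end{prop}

\begin{proof}
Put $a_m:=\sqrt{(\log m)/m}$ and, for some $m_0\ge3$,
\[
J_m(x):=\max_{0\le k<m}\Big|x\big(\tfrac km\big)+x\big(\tfrac{k+1}m\big)-2x\big(\tfrac{2k+1}{2m}\big)\Big|,\qquad
\Phi(x):=\sup_{m\ge m_0}\big(a_m-J_m(x)\big)_+^\beta.
\]
Then $0\le\Phi\le1$ and $|\Phi(x)-\Phi(y)|\le4\|x_1-y_1\|^\beta$. The variable $\sqrt mJ_m(W)$ is the largest modulus of $m$ independent standard normal variables. Hence $\bP(J_m(W)<a_m)\le\exp(-c\sqrt{m/\log m})$, and $p:=\bP(\Phi(W)>0)$ tends to zero as $m_0\to\infty$.

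Let $\chi(t):=(t-1)_+\wedge1$ and $X(0)=0$. If $\beta=\alpha_b$, take
\[
b=\chi(t)\Phi(x),\quad\sigma=1,\quad f(x)=\sin\big(x(2)-x(1)\big),\quad F(z)=e^{-1/2}\sin(z/2).
\]
Otherwise take
\[
b=0,\quad\sigma=\sqrt{1+\chi(t)\Phi(x)},\quad f(x)=-\cos\big(x(2)-x(1)\big),\quad F(z)=-e^{-1/2-z/4}.
\]
In both cases $\bR$ is regular, $X=X^\pi=W$ on $[0,1]$, and $\frac1{10}\le F'\le1$ on $[0,1]$. Given the path up to time $1$, the increment over $[1,2]$ is Gaussian. Thus
\[
\bE f(X)=\bE F(\Phi(W)),\qquad \bE f(\poly[X^\pi])=\bE F(\Phi(\poly[W]))+O(1/m).
\]
Since $J_m(\poly[W])=0$, we have $\Phi(\poly[W])\ge a_m^\beta$ for $m\ge m_0$. By \eqref{eq_modulus}, $\bE\|W-\poly[W]\|^2\le Ca_m^2$. We split according to whether $\Phi(W)=0$ and use the Cauchy--Schwarz inequality to get
\[
\bE F(\Phi(\poly[W]))-\bE F(\Phi(W))\ge\Big(\frac{1-p}{10}-C\sqrt p\Big)a_m^\beta,
\]
where $C$ is independent of $m_0$. Fix $m_0$ so that the bracket is positive. The claim follows because $\sup|f|+\mathrm{Lip}(f)\le3$ and $1/m=o(a_m^\beta)$.
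\end{proof}

\subsection{Sharpness of the threshold}

As in Tsirelson's example \cite{Ts75}, the next equation passes information along a sequence of time intervals accumulating at zero. The information is one bit, stored in the size of the diffusion coefficient.

\begin{prop}\label{prop_counter}
Let $\alpha\in(0,\frac12)$. There is a progressively measurable scalar coefficient $\sigma$ with $1\le\sigma\le2$ and
\[
|\sigma(t,x)-\sigma(t,y)|\le C\|x_t-y_t\|^\alpha,\qquad|\sigma(t,x)-\sigma(s,x)|\le4|t-s|,
\]
such that uniqueness in law fails for $\diff X=\sigma(t,X)\,\diff W$, $X(0)=0$. Moreover, the laws of $\poly[X^\pi]$ do not converge along the uniform partitions of $[0,1]$.
\end{prop}

\begin{proof}
\underline{Step 1. The coefficient.} Choose an integer $p\ge3$ with $p(1-2\alpha)\ge1$. Let $I_k$ be the middle half of $[2^{-k},2^{1-k}]$. Let $\chi_k$ be the trapezoidal function which equals $1$ on $I_k$ and vanishes outside $[2^{-k},2^{1-k}]$. Put $\ep_k:=2^{-pk}$. Divide $I_k$ into $N_k:=2^{(2p+1)k}$ intervals of length $h_k=2^{-(2p+2)k-1}$, with endpoints $s_{k,i}$. With $c_0:=\bE|W(1)|$, define
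\[
R_k(x):=\frac1{c_0N_k\sqrt{h_k}}\sum_{i=1}^{N_k}|x(s_{k,i})-x(s_{k,i-1})|,\qquad
q_k(x):=1\wedge\Big(\frac{3(R_k(x)-1)}{\ep_k}-1\Big)_+,
\]
and
\[
\sigma(t,x):=1+\sum_{k\ge10}\ep_k\chi_k(t)\big(1-q_{k+1}(x)\big).
\]
Since $I_{k+1}\subset[0,2^{-k}]$, this map is progressively measurable. At most one summand is nonzero at each time, and $\ep_k\chi_k$ is $4$-Lipschitz. The Lipschitz constant of $q_{k+1}$ is at most $C2^{(2p+1)k}$, and $0\le q_{k+1}\le1$. Hence the $\alpha$-H\"older constant of the $k$-th summand is at most $C2^{(-p+(2p+1)\alpha)k}\le C$.

\underline{Step 2. The scheme.} Let $\pi$ be the uniform partition with mesh $h_j$, where $j\ge10$, and evaluate $R_k$ and $q_k$ at $\poly[X^\pi]$. On $I_{j+1}$ this path is linear on intervals of length $h_j$. Therefore $\bE R_{j+1}\le2\sqrt{h_{j+1}/h_j}=2^{-p}$, and $\bP(q_{j+1}\ne0)\le1/8$.

Let $10\le k\le j$, and condition on the past at time $2^{-k}$. If $q_{k+1}=1-i$ with $i\in\{0,1\}$, the increments in $R_k$ are independent centered normal variables with variance $(1+i\ep_k)^2h_k$. So $R_k$ has mean $1+i\ep_k$ and variance at most $4/N_k$. By Chebyshev's inequality, $q_k\ne i$ has conditional probability at most $36/(N_k\ep_k^2)=36\cdot2^{-k}$. The sum of these numbers over $k\ge10$ is less than $1/8$. Thus, with probability at least $3/4$, the sequence $q_{j+1},q_j,\dots,q_{10}$ is $0,1,0,1,\dots$. It follows that
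\[
\bE q_{10}(\poly[X^\pi])\ge\tfrac34\ \text{ for even }j,\qquad \bE q_{10}(\poly[X^\pi])\le\tfrac14\ \text{ for odd }j.
\]
As $q_{10}$ is bounded and continuous, the laws do not converge.

\underline{Step 3. Two solutions.} The martingales $X^\pi$ are tight because $\sigma\le2$. By \eqref{eq_modulus}, both $\|X^\pi-\poly[X^\pi]\|$ and $\sup_t|\sigma(\pi(t),\poly[X^\pi])-\sigma(t,X^\pi)|$ tend to zero in $L^2$. Since $\sigma$ is bounded and continuous, $x(t)$ and $x(t)^2-\int_0^t\sigma(s,x)^2\diff s$ are martingales under every limit law. So every limit law is the law of a weak solution on $[0,1]$, which we continue as a Brownian motion. Limits along even and odd $j$ give different expectations to $q_{10}$.
\end{proof}

\section{Proof of the main result: Extrapolation of generalized couplings}\label{section_proof}

We first prove stability estimates for arbitrary adapted perturbations of the coefficients. The scheme enters only in Section \ref{subsec_completion}.

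In Sections \ref{subsec_control}--\ref{subsec_critical}, we let $d=n$, and $b$ and $\sigma$ are bounded progressively measurable maps on all of $[0,T]\times\cC_T$. We assume that they are Lipschitz continuous in the path, uniformly in time. Then \eqref{eq_SFDE} has a unique strong solution, whose law we call $\mu$. No estimate will depend on the suprema or on the Lipschitz constants of the coefficients. We write $\alpha:=\alpha_\sigma\in[\frac12,1]$ and assume that
\begin{equation}\label{eq_global}
\|\sigma(t,x)^{-1}\|_\op\le H_0,\qquad|\varphi(t,x)-\varphi(t,y)|\le H_\varphi\|x_t-y_t\|^{\alpha_\varphi}\quad(\varphi\in\{b,\sigma\})
\end{equation}
for some positive constants. Fix $K\ge\max\{1,H_0H_b,H_0H_\sigma,H_0H_\sigma^2\}$. In these four subsections, constants depend only on $K,T,\alpha_b,\alpha$, unless stated otherwise. We often omit the time variable.

\subsection{Approximate and controlled solutions}\label{subsec_control}

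\begin{defi}
Let $W$ be a Brownian motion on some filtered probability space. A \emph{$\delta$-solution} is an It\^o process $Y$ with $Y(0)\sim\mu_0$ and
\begin{equation}\label{eq_delta}
\diff Y=(b(Y)+v)\,\diff t+(\sigma(Y)+e)\,\diff W,\qquad|v|\le H_b\delta^{\alpha_b},\quad|e|\le H_\sigma\delta^\alpha.
\end{equation}
A \emph{controlled solution} with control $u$ is an It\^o process $Z$ with $Z(0)\sim\mu_0$ and
\begin{equation}\label{eq_controlled}
\diff Z=b(Z)\,\diff t+\sigma(Z)(\diff W+u\,\diff t).
\end{equation}
Here $v$, $e$ and $u$ are progressively measurable.
\end{defi}

For an $\bR^n$-valued progressively measurable process $u$, put
\begin{gather*}
\|u\|_\psi:=\inf\Big\{a>0:\bE\exp\Big(a^{-2}\int_0^T|u|^2\diff t\Big)\le2\Big\},\\
[u]:=\Big|\int_0^Tu\cdot\diff W\Big|+\Big(\int_0^T|u|^2\diff t\Big)^{1/2},\qquad
\rho(u):=\exp\Big(-\int_0^Tu\cdot\diff W-\frac12\int_0^T|u|^2\diff t\Big).
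\end{gather*}
The first quantity is an Orlicz norm, and $\|u\|_\psi\le2\sqrt T\sup|u|$. The second is a random seminorm. The following routine facts are proved in Appendix \ref{app_control}.

\begin{lemm}\label{lemm_control}
For $p\ge1$ we have $\|[w]\|_{L^p}\le C_p\|w\|_\psi$. If $\|u\|_\psi\le1/4$ and $\|w\|_\psi<\infty$, the following also hold.
\begin{itemize}
\item[\rm(a)] The measure $\bP^u:=\rho(u)\bP$ is a probability which agrees with $\bP$ on $\cF_0$, and $W+\int_0^\cdot u\,\diff t$ is a $\bP^u$-Brownian motion. The $\psi$-norm of $w$ under $\bP^u$ is at most $2\|w\|_\psi$.
\item[\rm(b)] Let $\xi$ be a $[0,1]$-valued random variable. On any interval where $\|u+sw\|_\psi\le1/4$, the function $s\mapsto\bE[\rho(u+sw)\xi]$ is smooth, and its $m$-th derivative is bounded by $C_m\|w\|_\psi^m$.
\item[\rm(c)] If $Z$ is a controlled solution with control $u$, then $\mu(g)=\bE[\rho(u)g(Z)]$ and $\bE[g(Z)\1_{\{[u]\le1\}}]\le\mathrm{e}^2\mu(g)$ for Borel $g\ge0$. For Borel sets $F$ and $p\ge1$,
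\[
\bP(Z\in F)\le\mathrm{e}^2\mu(F)+C_p\|u\|_\psi^p,\qquad\mu(F)\le\mathrm{e}^2\bP(Z\in F)+C_p\|u\|_\psi^p.
\]
\end{itemize}
\end{lemm}

In place of the linear feedback of \cite{KuSc20,HaTa24}, we use a feedback that is singular on a sphere. It confines the error almost surely and causes no logarithmic loss.

\begin{lemm}\label{lemm_barrier}
Let $r,\eta>0$, and let $\tau\le T$ be a stopping time. Let $\Xi(t,U)$ be a random progressively measurable matrix, uniformly Lipschitz in the path $U$, such that $|\Xi(t,U)|\le\eta$ whenever $t\ge\tau$ and $\|U_t\|\le r$. Then the equation
\[
U=0\ \text{on }[0,\tau],\qquad\diff U=-\phi\,\diff t+\Xi(t,U)\,\diff W\ \text{on }[\tau,T],\qquad\phi:=\frac{3\eta^2U}{r^2-|U|^2},
\]
has a strong solution with $\|U\|<r$. Moreover, for $\ell>0$,
\begin{equation}\label{eq_barrier}
\|\phi\|_\psi\le C\Big(\eta+\frac{\eta^2}r\Big),\qquad
\bE\Big[\int_\tau^{(\tau+\ell)\wedge T}|\phi|^2\diff t\,\Big|\,\cF_\tau\Big]\le\frac{9\eta^4\ell}{r^2}.
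\end{equation}
\end{lemm}

\begin{proof}
A solution exists until $|U|$ reaches $r$. Put $y:=U/(r^2-|U|^2)$ and $V:=-\log(1-|U|^2/r^2)\ge0$. Observe that $(r^2-|U|^2)^{-1}\le r^{-2}+|y|^2$. With $M:=2\int_\tau^\cdot y\cdot\Xi\,\diff W$, It\^o's formula gives
\[
\diff V=\Big(-6\eta^2|y|^2+\frac{|\Xi|^2}{r^2-|U|^2}+2|\Xi^\top y|^2\Big)\diff t+\diff M
\le\Big(\frac{\eta^2}{r^2}-\eta^2|y|^2\Big)\diff t+\diff M-\frac12\diff\langle M\rangle.
\]
The stochastic exponential of $M$ is a supermartingale. Hence, for each stopping time $\tau'\in[\tau,\tau+\ell]$ up to which $V$ is bounded,
\[
\bE\Big[\exp\Big(V(\tau')+\frac1{9\eta^2}\int_\tau^{\tau'}|\phi|^2\diff t\Big)\,\Big|\,\cF_\tau\Big]\le\exp\Big(\frac{\eta^2\ell}{r^2}\Big).
\]
Stopping when $V$ reaches a large level shows that $V$ does not explode. Fatou's lemma and Jensen's inequality then give both bounds in \eqref{eq_barrier}.
\end{proof}

\begin{lemm}\label{lemm_track}
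Let $0<r\le\delta\le1$, and let $\diff Y=B\,\diff t+\Sigma\,\diff W$ on $[\tau,T]$ with $|\Sigma-\sigma(Y)|\le H_\sigma\delta^\alpha$. There is a process $Z$ with $Z=Y$ on $[0,\tau]$ and $\|Y-Z\|\le r$ which satisfies \eqref{eq_controlled} on $[\tau,T]$ with
\[
u=\sigma(Z)^{-1}\big(B-b(Z)+\phi\big),\qquad\|\sigma(Z)^{-1}\phi\|_\psi\le C\delta^{2\alpha}/r.
\]
\end{lemm}

\begin{proof}
Apply Lemma \ref{lemm_barrier} with $\Xi(t,U)=\Sigma(t)-\sigma(t,Y-U)$ and $\eta=2H_\sigma\delta^\alpha$, and put $Z:=Y-U$. The bound follows from \eqref{eq_barrier} and $r\le\delta^\alpha$.
\end{proof}

\subsection{Joining two controlled solutions}\label{subsec_chain}

In this subsection and the next, $\alpha>1/2$ and
\[
\kappa:=\tfrac18\min\{\beta,2\alpha-1\}.
\]
We fix Borel functions $f:\cC_T\to[0,1]$ and $g:\cC_T\to[0,\infty)$, with $g$ bounded, such that for some $\ep>0$
\begin{equation}\label{eq_gradient}
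|f(x)-f(y)|\le g(x)\|x-y\|\quad\text{whenever }\|x-y\|\le\ep,
\end{equation}
and we put $N:=1+\mu(g)$. No constant will depend on $f$, $g$ or $\ep$. For the L\'evy--Prokhorov metric it is essential that our estimates involve only the average slope $\mu(g)$. A straight segment between two controlled solutions is of no use here, since its points may have laws singular to $\mu$. We therefore join them through controlled solutions.

\begin{lemm}\label{lemm_chain}
There is $\ell_*\in(0,1)$ such that the following holds for $\ell\le\ell_*$. Let $Z^0,Z^1$ be controlled solutions driven by the same Brownian motion, with controls $u^0,u^1$. If $Z^0(0)=Z^1(0)$, $\|Z^0-Z^1\|\le\ell$ and $\|u^0\|_\psi,\|u^1\|_\psi\le4\ell^\kappa$, then
\[
\bE|f(Z^0)-f(Z^1)|\le CN\ell.
\]
\end{lemm}

\begin{proof}
Put $\ell_j:=2^{-j}\ell$. By induction on $j$, we construct controlled solutions $Z^s$ with controls $u^s$, for $s\in2^{-j}\mathbb Z\cap[0,1]$. They will satisfy $\|u^s\|_\psi\le1/4$, and neighbours at level $j$ will be at distance at most
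\[
d_j:=\ell_j\Big(1+2\sum_{i<j}\ell_i^\kappa\Big).
\]
We take $\ell_*$ so small that $d_j\le2\ell_j$ for all $j$.

Let $s_1,s_2$ be neighbours at level $j$, with midpoint $s$. The process $Y:=\frac12(Z^{s_1}+Z^{s_2})$ is within $\ell_j$ of both, so its diffusion coefficient differs from $\sigma(Y)$ by at most $H_\sigma\ell_j^\alpha$. Let $Z^s$ be given by Lemma \ref{lemm_track} with $\tau=0$, $\delta=\ell_j$ and $r=\ell_j^{1+\kappa}$. Then $\|Z^s-Z^{s_i}\|\le d_j/2+\ell_j^{1+\kappa}=d_{j+1}$. The correction $c^s:=u^s-\frac12(u^{s_1}+u^{s_2})$ satisfies
\[
\sigma(Z^s)c^s=\phi+\frac12\sum_{i=1}^2\Big(b(Z^{s_i})-b(Z^s)+\big(\sigma(Z^{s_i})-\sigma(Z^s)\big)u^{s_i}\Big).
\]
Therefore
\[
\|c^s\|_\psi\le C\big(\ell_j^{2\alpha-1-\kappa}+\ell_j^{\alpha_b}+\ell_j^\alpha\big)\le C\ell_j^\kappa.
\]
All controls constructed so far thus have norm at most $4\ell^\kappa+C\sum_i\ell_i^\kappa$. This is at most $1/4$ when $\ell_*$ is small, which completes the induction.

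By convexity, $[u^s]\le\max\{[u^{s_1}],[u^{s_2}]\}+[c^s]$. Step $j$ introduces $2^j$ corrections. With $p:=2/\kappa$, Lemma \ref{lemm_control} gives
\[
\Big\|\sup_s[u^s]\Big\|_{L^p}\le C\ell^\kappa+C\sum_{j\ge0}2^{j/p}\ell_j^\kappa\le C\ell^\kappa.
\]
So the event $A:=\{\sup_s[u^s]\le1\}$ has probability at least $1-C\ell^2$. Choose $j$ with $2\ell_j\le\ep$. By \eqref{eq_gradient} and Lemma \ref{lemm_control} (c),
\[
\bE\big[|f(Z^0)-f(Z^1)|\1_A\big]\le2\ell_j\sum_{i=0}^{2^j-1}\bE\big[g(Z^{i2^{-j}})\1_A\big]\le2\mathrm{e}^2\ell\,\mu(g).\qedhere
\]
\end{proof}

\subsection{Stability above the critical exponent}\label{subsec_super}

A \emph{$\delta$-pair} $(Y,Z)$ consists of a $\delta$-solution $Y$ and a controlled solution $Z$ with control $u$, driven by the same Brownian motion, such that
\[
Y(0)=Z(0),\qquad\|Y-Z\|\le\delta,\qquad\|u\|_\psi\le\delta^\kappa.
\]
For small $\delta$, every $\delta$-solution belongs to a $\delta$-pair on the same space. Indeed, Lemma \ref{lemm_track} with $r=\delta$ gives $\|u\|_\psi\le C(\delta^{\alpha_b}+\delta^{2\alpha-1})\le C\delta^{8\kappa}$. Define
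\[
\cE(\delta):=\sup|\bE f(Z)-\mu(f)|,
\]
where the supremum is over all $\delta$-pairs on all filtered probability spaces. Lemma \ref{lemm_control} (b) and (c) give the crude bound
\begin{equation}\label{eq_crude}
\cE(\delta)\le C\delta^\kappa\qquad\text{if }\delta^\kappa\le1/4.
\end{equation}

\begin{prop}\label{prop_key}
There are $\delta_0>0$ and $C$ such that $\cE(\delta)\le CN\delta^\beta$ for all $\delta\le\delta_0$.
\end{prop}

\begin{proof}
We choose $\delta_0\le\min\{\frac14,\ell_*/2\}$ to meet finitely many smallness conditions that appear below. The constants in those conditions do not depend on $\delta_0$.

\underline{Step 1. A family of changes of measure.} Let $(Y,Z)$ be a $\delta$-pair with $\delta\le\delta_0$, and let $v,e,u$ be as in \eqref{eq_delta} and \eqref{eq_controlled}. Put
\[
r_j:=2^{j-1}\delta,\qquad\Delta_j:=r_j^2\delta^{-2\alpha}=4^{j-1}\delta^{2-2\alpha},\qquad J:=\min\{j\ge0:\Delta_j>\delta_0\}.
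\]
For $0\le j\le J$ we have $\Delta_j\le1$ and
\begin{equation}\label{eq_ratio}
\delta/\Delta_j\le4\delta^{2\alpha-1}\le4\delta_0^{8\kappa}\le1.
\end{equation}
Let $(U_j,\phi_j)$ be given by Lemma \ref{lemm_barrier} with $\tau=0$, $\Xi=e$, $\eta=H_\sigma\delta^\alpha$ and $r=r_j$. With $w_j:=\sigma(Y)^{-1}(v+\phi_j)$, we have
\begin{equation}\label{eq_shift}
\diff(Y-U_j)=b(Y)\,\diff t+\sigma(Y)(\diff W+w_j\,\diff t).
\end{equation}
Since $\delta^{2\alpha}/r_j=\delta^\alpha\Delta_j^{-1/2}$, the bound \eqref{eq_barrier} yields
\begin{equation}\label{eq_w}
\|w_j\|_\psi\le C\big(\delta^{\alpha_b}+\delta^\alpha\Delta_j^{-1/2}\big)\le C\delta^{8\kappa},\qquad
\|w_{j+1}-w_j\|_\psi\le C\delta^\alpha\Delta_j^{-1/2}.
\end{equation}
Write $\Psi(w):=\bE[\rho(w)f(Z)]$. As $\Delta_J>\delta_0$, Lemma \ref{lemm_control} (b) gives
\begin{equation}\label{eq_top}
|\bE f(Z)-\Psi(w_J)|\le C\delta_0^{-1/2}\delta^\beta.
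\end{equation}

\underline{Step 2. The smallest radius.} We work under $\bP^{w_0}$. By \eqref{eq_shift} and $\|U_0\|\le\delta/2$, the process $Y-U_0$ is a $\delta/2$-solution. Complete it to a $\delta/2$-pair $(Y-U_0,Z')$. The process $Z$ is a controlled solution with control $u-w_0$, whose norm is at most $2(\delta^\kappa+C\delta^{8\kappa})\le4\delta^\kappa$. Also $\|Z-Z'\|\le2\delta$. Lemma \ref{lemm_chain} now gives
\begin{equation}\label{eq_bottom}
|\Psi(w_0)-\mu(f)|\le\cE(\delta/2)+CN\delta.
\end{equation}

\underline{Step 3. Extrapolation between consecutive radii.} Fix $j<J$, write $\Delta:=\Delta_j\le\delta_0$, and put $S:=\delta^{-\alpha}\Delta^{1/2+2\kappa}$. Then
\[
S\ge\tfrac14\delta^{1-2\alpha+4\kappa(1-\alpha)}\ge\tfrac14\delta^{-6\kappa}\ge1.
\]
For $|s|\le S$, define
\[
w^s:=w_j+s(w_{j+1}-w_j),\qquad U^s:=U_j+s(U_{j+1}-U_j).
\]
By \eqref{eq_ratio} and \eqref{eq_w},
\[
\|w^s\|_\psi\le C\Delta^{2\kappa}\le\tfrac14,\qquad\|U^s\|\le4Sr_j=4\Delta^{1+2\kappa}\le\Delta/2.
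\]
Equation \eqref{eq_shift} is affine in $(U_j,w_j)$, so it also holds for $(U^s,w^s)$. Hence $Y-U^s$ is a $\Delta$-solution under $\bP^{w^s}$. Under the same measure, $Z$ is a controlled solution with control $u-w^s$. By \eqref{eq_ratio}, for small $\delta_0$ this control has norm at most $2(\delta^\kappa+C\Delta^{2\kappa})\le\Delta^\kappa$, and $\|Y-U^s-Z\|\le\delta+\Delta/2\le\Delta$. Thus $(Y-U^s,Z)$ is a $\Delta$-pair under $\bP^{w^s}$, and
\begin{equation}\label{eq_flat}
|\Psi(w^s)-\mu(f)|\le\cE(\Delta)\qquad\text{for all }|s|\le S.
\end{equation}

Let $m:=\lceil1/(2\kappa)\rceil$, and let $P$ be the Taylor polynomial of degree $m-1$ of $s\mapsto\Psi(w^s)-\mu(f)$ at $0$. Since $\|w_{j+1}-w_j\|_\psi\le C\Delta^{2\kappa}/S$, Lemma \ref{lemm_control} (b) bounds the remainder on $[-S,S]$ by $C\Delta(|s|/S)^m$. By \eqref{eq_flat}, $|P|\le\cE(\Delta)+C\Delta$ on $[-S,S]$. Markov's inequality for polynomials \cite[Chapter 4]{DeLo93} states that $\sup|P'|\le(\deg P)^2S^{-1}\sup|P|$ on this interval. Comparing $s=0$ with $s=1$, we obtain
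\begin{equation}\label{eq_middle}
|\Psi(w_{j+1})-\Psi(w_j)|\le CS^{-1}\big(\cE(\Delta)+\Delta\big).
\end{equation}

\underline{Step 4. Iteration.} Now $\delta_0$ is fixed. Adding \eqref{eq_top}, \eqref{eq_bottom} and \eqref{eq_middle}, we get for all $\delta\le\delta_0$
\begin{equation}\label{eq_recursion}
\cE(\delta)\le\cE(\delta/2)+CN\delta^\beta+C\delta^\alpha\sum_{j<J}\Delta_j^{-1/2-2\kappa}\big(\cE(\Delta_j)+\Delta_j\big).
\end{equation}
Suppose that $\cE(\delta)\le C_\gamma N\delta^\gamma$ on $(0,\delta_0]$ for some $\gamma\in(0,\beta]$, and put $\gamma':=\beta\wedge(\gamma+\kappa)$. Since $\delta\le\Delta_j\le1$, $\gamma'\le\alpha$ and $\alpha-\frac12\ge4\kappa$,
\[
\delta^\alpha\Delta_j^{\gamma-1/2-2\kappa}\le\delta^{\gamma'}\Delta_j^{\alpha-\gamma'+\gamma-1/2-2\kappa}\le\delta^{\gamma'}\Delta_j^\kappa.
\]
The sum $\sum_{j<J}\Delta_j^\kappa$ is geometric and bounded by a constant. Hence \eqref{eq_recursion} gives $\cE(\delta)\le\cE(\delta/2)+C(1+C_\gamma)N\delta^{\gamma'}$. We apply this to $\delta,\delta/2,\delta/4,\dots$ and use $\cE(0+)=0$, which follows from \eqref{eq_crude}. The result is $\cE(\delta)\le C_{\gamma'}N\delta^{\gamma'}$. By \eqref{eq_crude} we can start from $\gamma=\kappa$, and we reach $\gamma=\beta$ in finitely many steps.
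\end{proof}

\begin{prop}\label{prop_super}
Let $\alpha>1/2$. Every $\delta$-solution $Y$ satisfies $d_\LP(Y,\mu)\le C\delta^\beta$. Moreover, for every closed set $F\subset\cC_T$,
\begin{equation}\label{eq_domination}
\bP(Y\in F)\le\mathrm{e}^2\mu(F^\delta)+C\delta,\qquad\mu(F)\le\mathrm{e}^2\bP(Y\in F^\delta)+C\delta.
\end{equation}
\end{prop}

\begin{proof}
We may assume $\delta\le\delta_0$. Complete $Y$ to a $\delta$-pair $(Y,Z)$, and let $\nu:=\Law(Z)$. Lemma \ref{lemm_control} (c) with $p=1/\kappa$ gives $\nu(B)\le\mathrm{e}^2\mu(B)+C\delta$ and $\mu(B)\le\mathrm{e}^2\nu(B)+C\delta$ for all Borel sets $B$. This proves \eqref{eq_domination}.

Let $C_1$ be the constant in Proposition \ref{prop_key}, and put $L:=2\mathrm{e}^2C_1\delta^\beta$. For a non-empty closed set $F$, put $a(x):=\dist(x,F)/L$ and
\[
f:=1\wedge(2-a)_+,\qquad B_1:=\{\tfrac12\le a\le\tfrac32\},\qquad B_2:=\{\tfrac32<a\le\tfrac52\}.
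\]
Then \eqref{eq_gradient} holds with $g=L^{-1}\1_{B_1\cup B_2}$ and $\ep=L/2$. Hence
\[
\mu(f)-\nu(f)\le C_1\delta^\beta+\frac{\mu(B_1)+\mu(B_2)}{2\mathrm{e}^2}\le C\delta^\beta+\tfrac12\mu(B_1)+\tfrac12\nu(B_2).
\]
On the other hand, $f\ge\frac12$ on $B_1$ and $f\le\frac12$ on $B_2$, so
\[
\mu(f)\ge\mu(F)+\tfrac12\mu(B_1),\qquad\nu(f)\le\nu(F^{3L})-\tfrac12\nu(B_2).
\]
The terms with $B_1$ and $B_2$ cancel, leaving $\mu(F)\le\nu(F^{3L})+C\delta^\beta$. Thus $d_\LP(\mu,\nu)\le C\delta^\beta$. Finally, $d_\LP(Y,\nu)\le\delta$.
\end{proof}

\subsection{Stability at the critical exponent}\label{subsec_critical}

When $\alpha=1/2$, the cost of the control in Lemma \ref{lemm_track} with $r=\delta$ no longer tends to zero with $\delta$. It is still small on short time intervals. We use this to write the underlying probability as a mixture. Under the main component the equation is solved exactly for a short time. Under the other component, which has a small weight $1/S$, the error in $\sigma$ is multiplied by about $S$.

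\begin{prop}\label{prop_critical}
Let $\alpha=1/2$ and $\gamma\in(0,\frac12)$. Let $f:\cC_T\to[0,1]$ satisfy $|f(x)-f(y)|\le L\|x-y\|^\gamma$. Every $\delta$-solution $Y$ satisfies
\[
|\bE f(Y)-\mu(f)|\le C_\gamma\big(L\delta^\gamma+\delta^{\alpha_b\wedge\gamma}\big),\qquad
d_\LP(Y,\mu)\le C_\gamma\delta^{\alpha_b\wedge\frac\gamma{1+\gamma}}.
\]
\end{prop}

\begin{proof}
The second estimate follows from the first, applied to $f=(1-\dist(\cdot,F)/r)_+$ with $r=\delta^{\gamma/(1+\gamma)}$ and $L=r^{-\gamma}$. To prove the first, put $\omega(\delta):=L\delta^\gamma+\delta^{\alpha_b\wedge\gamma}$. We will choose parameters $S\ge2$, $\ell\in(0,1]$ and $\lambda>0$ in this order. Constants $C_S$ may depend on $S$, but not on $\ell$ or $\lambda$.

\underline{Step 1. The conditional error.} Let $\Pi(s,x)$ be the expectation of $f$ for the solution of \eqref{eq_SFDE} that follows the path $x$ up to time $s$. Since the coefficients are bounded and Lipschitz, the strong Markov property of the stopped path gives
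\begin{equation}\label{eq_markov}
\bE[\Pi(\tau',Z)\,|\,\cF_\tau]=\Pi(\tau,Z)
\end{equation}
whenever $Z$ solves \eqref{eq_SFDE} between stopping times $\tau\le\tau'$. Also $\Pi(T,\cdot)=f$.

Call $(Y,\tau)$ \emph{$\delta$-admissible} if $\tau\le T$ is a stopping time, $Y$ is continuous and adapted, and on $[\tau,T]$
\[
\diff Y=b(Y)\,\diff t+\Sigma\,\diff W,\qquad|\Sigma-\sigma(Y)|\le H_\sigma\sqrt\delta.
\]
Let $\Gamma(\delta)\le1$ be the least constant such that, for all $\delta$-admissible pairs on all spaces,
\begin{equation}\label{eq_Gamma}
\big|\bE[f(Y)\,|\,\cF_\tau]-\Pi(\tau,Y)\big|\le\Gamma(\delta)\mathrm{e}^{\lambda(T-\tau)}\quad\text{a.s.}
\end{equation}
If $K\sqrt\delta\le1/2$, then $\|\Sigma^{-1}\|_\op\le2H_0$. In that case, by Girsanov's theorem and Pinsker's inequality, an additional drift bounded by $c$ adds at most $H_0\sqrt Tc$ to the right-hand side of \eqref{eq_Gamma}. Taking $\tau=0$, we see that it suffices to prove $\Gamma\le C_\gamma\omega$.

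\underline{Step 2. The mixture.} Let $(Y,\tau)$ be $\delta$-admissible, with $\delta\le\delta_1:=(16KS)^{-2}$. Apply Lemma \ref{lemm_track} with $r=\delta$. Write $U:=Y-Z$ and $\Xi:=\Sigma-\sigma(Z)$, and let $u=0$ before $\tau$. Then $|U|\le\delta$ and $|\Xi|\le2H_\sigma\sqrt\delta$. By \eqref{eq_barrier},
\begin{equation}\label{eq_short}
\bE\Big[\int_\tau^{(\tau+\ell)\wedge T}|u|^2\diff t\,\Big|\,\cF_\tau\Big]\le C\ell.
\end{equation}
Let $\rho$ solve $\diff\rho=-\rho u\cdot\diff W$ with $\rho=1$ on $[0,\tau]$, and put
\[
\rho':=S-(S-1)\rho,\qquad\theta:=\frac{(S-1)\rho}{\rho'}=\frac S{\rho'}-1,\qquad R:=\int_\tau^\cdot U\,\diff\theta.
\]
These processes are used only up to
\[
\tau':=(\tau+\ell)\wedge T\wedge\inf\Big\{t\ge\tau:|\rho(t)-1|\ge\frac1{2S}\ \text{ or }\ |R(t)|\ge\delta\Big\}.
\]
Up to that time, $\rho\le5/4$, $|\rho'-1|\le1/2$ and $0\le\theta\le2S$. The probabilities $\bQ:=\rho(\tau')\bP$ and $\bP':=\rho'(\tau')\bP$ agree with $\bP$ on $\cF_\tau$, and
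\begin{equation}\label{eq_mixture}
\bP=(1-S^{-1})\bQ+S^{-1}\bP'.
\end{equation}
Since $\diff\rho'=\rho'\theta u\cdot\diff W$, the process $W':=W-\int_0^{\cdot\wedge\tau'}\theta u\,\diff t$ is a $\bP'$-Brownian motion. It\^o's formula gives
\begin{equation}\label{eq_theta}
\diff\theta=-\theta(1+\theta)u\cdot\diff W'\quad\text{on }[\tau,\tau'].
\end{equation}
By \eqref{eq_short} and \eqref{eq_theta}, we have $\bE[(\rho(\tau')-1)^2\,|\,\cF_\tau]\le C\ell$ and $\bE[|R(\tau')|\,|\,\cF_\tau]\le C_S\delta\sqrt\ell$. Markov's inequality and $\rho\le5/4$ therefore yield
\begin{equation}\label{eq_early}
\bQ\big(\tau'<(\tau+\ell)\wedge T\,\big|\,\cF_\tau\big)\le C_S\sqrt\ell.
\end{equation}

\underline{Step 3. The component $\bP'$.} Put $Y':=Y+(\theta U-R)(\cdot\wedge\tau')$. Then $Y'=Y$ on $[0,\tau]$ and $\|Y'-Y\|\le3S\delta$. On $[\tau,\tau']$, \eqref{eq_theta} gives
\[
\diff(\theta U-R)=\theta(-\phi\,\diff t+\Xi\,\diff W)-\theta(1+\theta)\Xi u\,\diff t.
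\]
We substitute $\diff W=\diff W'+\theta u\,\diff t$, $\Sigma=\sigma(Z)+\Xi$ and $\sigma(Z)u=b(Y)-b(Z)+\phi$. All terms with $\phi$ or $\Xi u$ cancel, and we find
\[
\diff Y'=\big(b(Y)+\theta(b(Y)-b(Z))\big)\diff t+(\Sigma+\theta\Xi)\,\diff W'\quad\text{on }[\tau,\tau'].
\]
After $\tau'$, we have $\diff Y'=b(Y)\,\diff t+\Sigma\,\diff W'$. The diffusion coefficient of $Y'$ thus differs from $\sigma(Y')$ by at most $(1+4S+\sqrt{3S})H_\sigma\sqrt\delta\le8SH_\sigma\sqrt\delta$. So $(Y',\tau)$ is $64S^2\delta$-admissible under $\bP'$, up to a drift bounded by $C_SH_b\delta^{\alpha_b}$. By Step 1,
\begin{equation}\label{eq_Pprime}
\big|\bE_{\bP'}[f(Y)\,|\,\cF_\tau]-\Pi(\tau,Y)\big|\le\Gamma(64S^2\delta)\mathrm{e}^{\lambda(T-\tau)}+C_S\omega(\delta).
\end{equation}

\underline{Step 4. The component $\bQ$.} Put $Y'':=Y-U(\cdot\wedge\tau')$, so that $\|Y''-Y\|\le\delta$. Up to $\tau'$ this process equals $Z$, which solves \eqref{eq_SFDE} on $[\tau,\tau']$ under $\bQ$. The pair $(Y'',\tau')$ is $4\delta$-admissible under $\bQ$, up to a drift bounded by $H_b\delta^{\alpha_b}$. We apply Step 1 at time $\tau'$, noting that the error vanishes on $\{\tau'=T\}$. Then \eqref{eq_markov} and \eqref{eq_early} give
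\begin{equation}\label{eq_Q}
\begin{split}
\big|\bE_\bQ[f(Y)\,|\,\cF_\tau]-\Pi(\tau,Y)\big|
&\le\Gamma(4\delta)\,\bE_\bQ\big[\mathrm{e}^{\lambda(T-\tau')}\1_{\{\tau'<T\}}\,\big|\,\cF_\tau\big]+C\omega(\delta)\\
&\le\Gamma(4\delta)\big(C_S\sqrt\ell+\mathrm{e}^{-\lambda\ell}\big)\mathrm{e}^{\lambda(T-\tau)}+C\omega(\delta).
\end{split}
\end{equation}

\underline{Step 5. Iteration.} By \eqref{eq_mixture}, \eqref{eq_Pprime} and \eqref{eq_Q}, for $\delta\le\delta_1$,
\[
\Gamma(\delta)\le S^{-1}\Gamma(64S^2\delta)+\big(C_S\sqrt\ell+\mathrm{e}^{-\lambda\ell}\big)\Gamma(4\delta)+C_S\omega(\delta).
\]
Since $\gamma<1/2$, we can choose $S$ with $(64S^2)^\gamma/S\le1/4$. Then we choose $\ell$ and $\lambda$ with $C_S\sqrt\ell+\mathrm{e}^{-\lambda\ell}\le1/8$. As $\omega(M\delta)\le M^\gamma\omega(\delta)$ for $M\ge1$, the ratio $q:=\Gamma/\omega$ satisfies
\[
q(\delta)\le\tfrac14q(64S^2\delta)+\tfrac14q(4\delta)+C_S\quad(\delta\le\delta_1),\qquad q(\delta)\le\delta_1^{-1}\quad(\delta\ge\delta_1).
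\]
The supremum of $q$ over $[a,\infty)$ is finite for each $a>0$, so it is at most $\max\{2C_S,\delta_1^{-1}\}$. Letting $a\downarrow0$ finishes the proof.
\end{proof}

\subsection{Localization and completion of the proof}\label{subsec_completion}

\begin{proof}[Proof of Theorem \ref{theo_main}]
Fix a $T$-regular set $O$, and define $\delta$ as in (ii). We may assume that $O$ meets $\supp\mu_0$.

First replace $\sigma$ by $(\sigma\sigma^\top)^{1/2}$. This does not change the law of $X^\pi$, and $X$ solves the new equation with the Brownian motion $\int_0^\cdot(\sigma\sigma^\top)^{-1/2}\sigma\,\diff W$. Conditions (G) and (E) are unchanged. The constant $H_\sigma$ grows by at most $\sqrt2$, by the inequality $|(AA^\top)^{1/2}-(BB^\top)^{1/2}|\le\sqrt2|A-B|$ of Araki and Yamagami \cite{ArYa81}. Let $b^\delta,\sigma^\delta$ be the Lipschitz coefficients supplied by Lemma \ref{lemm_extension}, and let $\mu$ be the law of the corresponding solution. For $s\ge0$, put
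\[
F_s:=\Big\{x\in\cC_T:\inf_{t\le T}\dist\big(x(t),\bR^n\setminus O\big)\le s\Big\}.
\]

Let $Y^1$ follow $X$ until it leaves $O$. Let $Y^2$ follow $X^\pi$ until
\[
\zeta:=\inf\big\{t\le T:\dist(X^\pi(t),\bR^n\setminus O)\le\delta\ \text{ or }\ \varpi(t,X^\pi;|\pi|)\ge\delta\big\},
\]
where $\inf\emptyset=\infty$. After these times, both processes continue as solutions of the equation with coefficients $b^\delta,\sigma^\delta$. Note that $\{Y^1\in F_s\}=\{X_T\in F_s\}$.

For $t<\zeta$, the paths $X^\pi$ and $\poly[X^\pi]$ are within $\delta$ of each other up to time $\pi(t)$. Hence $(t,X^\pi)$ and $(\pi(t),\poly[X^\pi])$ belong to $\Lambda_T[O]$. Since $\sqrt{|\pi|}\le\delta$, condition (C) gives
\[
\big|\varphi(\pi(t),\poly[X^\pi])-\varphi(t,X^\pi)\big|\le3\sqrt2H_\varphi\delta^{\alpha_\varphi},\qquad\varphi\in\{b,\sigma\}.
\]
Consequently $Y^1$ and $Y^2$ are $\delta$-solutions for $(b^\delta,\sigma^\delta)$, with the constants in \eqref{eq_global} taken to be $H_0$, $6nH_b$ and $6nH_\sigma$.

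Apply \eqref{eq_modulus} to the martingale part of $X^\pi$ stopped at $\zeta$, with $z=1+\log(T/|\pi|)$. By (G) and the choice of $\delta$, we get $\bP(\zeta\le T)\le\bP(Y^2\in F_\delta)+4n|\pi|/T$. On $\{\zeta=\infty\}$ we have $\|Y^2-\poly[X^\pi]\|\le\delta$. Therefore
\begin{equation}\label{eq_transfer}
d_\LP(X_T,Y^1)\le\bP(X_T\in F_0),\qquad d_\LP\big(Y^2,\poly[X^\pi]\big)\le\bP(Y^2\in F_\delta)+\Big(1+\frac{4n}T\Big)\delta.
\end{equation}

\underline{Proof of (ii).} We may assume $\Theta\delta\le1$. The processes $\Theta Y^i$ are $\Theta\delta$-solutions for the coefficients $\Theta\varphi^\delta(t,x/\Theta)$. The constants of these coefficients are $H_0/\Theta$ and $6nH_\varphi\Theta^{1-\alpha_\varphi}$. By the definition of $\Theta$, the numbers
\[
H_0H_b\Theta^{-\alpha_b},\qquad H_0H_\sigma\Theta^{-\alpha_\sigma},\qquad H_0H_\sigma^2\Theta^{1-2\alpha_\sigma}
\]
are at most $1$. So Proposition \ref{prop_super} applies with $K=36n^2$. Division by $\Theta\ge1$ does not increase $d_\LP$, and hence $d_\LP(Y^1,Y^2)\le C(\Theta\delta)^\beta$. In the original scale, \eqref{eq_domination} gives
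\[
\bP(Y^2\in F_\delta)\le\mathrm{e}^2\mu(F_{2\delta})+C\Theta\delta\le\mathrm{e}^4\bP(X_T\in F_{3\delta})+C\Theta\delta.
\]
Together with \eqref{eq_transfer}, this proves \eqref{eq_main}.

\underline{Proof of (iii).} Take $O=\bR^n$. Then every $F_s$ is empty and $\delta\le C\varrho_\pi$. Apply Proposition \ref{prop_critical} to $Y^1$ and $Y^2$ with $\gamma$ close to $1/2$, and use \eqref{eq_transfer} and $d_\BL\le2d_\LP$.

\underline{Proof of (i).} For fixed $O$, Proposition \ref{prop_super} or \ref{prop_critical} gives $d_\LP(Y^1,Y^2)<\ep_\pi$, where $\ep_\pi\to0$ as $|\pi|\downarrow0$. In particular, $\bP(Y^2\in F_\delta)\le\bP(X_T\in F_{\delta+\ep_\pi})+\ep_\pi$. By \eqref{eq_transfer},
\[
\limsup_{|\pi|\downarrow0}d_\LP\big(X_T,\poly[X^\pi]\big)\le2\,\bP\big(X([0,T])\not\subset O\big).
\]
The set $X([0,T])$ is a compact subset of $D$, so the right-hand side tends to zero as $O$ increases to $D$. The law of the scheme does not depend on the choice of $X$, and uniqueness in law follows.
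\end{proof}

\section{Application to an interest rate model with delay}\label{section_example}

Consider the A\"it-Sahalia-type model on $D=(0,\infty)$,
\[
\diff X(t)=\big\{\kappa_{-1}X(t)^{-1}-\kappa_0+\kappa_1X(t)-\kappa_2X(t)^\rho\big\}\diff t+\eta(X(t-\tau))X(t)^\theta\,\diff W(t),
\]
with a positive $\frac12$-H\"older continuous initial path on $[-\tau,0]$. Let $\kappa_i,\tau>0$, $\rho,\theta>1$ and $1+\rho>2\theta$. Suppose that $\eta$ is bounded and that, with $V(x):=c(1+x^r+x^{-r})$ for some $c,r>0$,
\[
\eta(x)\ge V(x)^{-1},\qquad|\eta(x)-\eta(y)|\le\big(V(x)+V(y)\big)|x-y|^{\alpha_\eta},\qquad x,y>0.
\]
For $\alpha_\eta>1/2$, \cite[Theorem 6.5]{HaTa24} gives every order below $\alpha_\eta-\frac12$.

\begin{theo}
If $\alpha_\eta\in[\frac12,1]$, then $\poly[X^\pi]\to X_T$ weakly on $\cC_T$. If $\alpha_\eta\in(\frac12,1]$, then $d_\LP(X_T,\poly[X^\pi])\le C_\gamma|\pi|^\gamma$ for every $\gamma\in(0,\alpha_\eta/2)$.
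\end{theo}

\begin{proof}
By \cite[Lemma 6.4]{HaTa24}, a positive solution exists, and $\sup_{t\le T}(X(t)+X(t)^{-1})$ has moments of all orders. The computation in \cite[Section 4.4.2]{HaTa24} is valid for all H\"older exponents. It shows that, for large $p$, the sets $O_R=(R^{-1/p},2R^{1/p})$ are $T$-regular with $\alpha_b=1$, $\alpha_\sigma=\alpha_\eta$ and constants $O(R)$. Markov's inequality gives the probability bound in Corollary \ref{cor_rate} (ii). That corollary and Theorem \ref{theo_main} (i) now apply.
\end{proof}

\appendix
\section*{Appendix}

\section{Estimates for Girsanov densities}\label{app_control}

\begin{proof}[Proof of Lemma \ref{lemm_control}]
The definition of $\|w\|_\psi$ gives $\bE(\int_0^T|w|^2\diff t)^{p/2}\le C_p\|w\|_\psi^p$. The first assertion then follows from the Burkholder--Davis--Gundy inequality.

(a) Novikov's condition holds, so Girsanov's theorem applies. We have $\rho(u)^2=\rho(4u)^{1/2}\exp(3\int_0^T|u|^2\diff t)$ and $\bE\rho(4u)\le1$. The Cauchy--Schwarz inequality therefore gives $\bE\rho(u)^2\le2$. For $a>\|w\|_\psi$, it also gives
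\[
\bE\Big[\rho(u)\exp\Big(\frac1{4a^2}\int_0^T|w|^2\diff t\Big)\Big]\le\sqrt2\cdot2^{1/4}\le2.
\]

(b) The logarithm of $\rho(u+sw)$ is quadratic in $s$. Its first two derivatives are
\[
A_1=-\int_0^Tw\cdot\diff W-\int_0^Tw\cdot(u+sw)\,\diff t,\qquad A_2=-\int_0^T|w|^2\diff t.
\]
They satisfy $\|A_i\|_{L^p}\le C_p\|w\|_\psi^i$. The $m$-th derivative of $\rho(u+sw)$ is $\rho(u+sw)$ times a linear combination of the products $A_1^{m-2k}A_2^k$. Since $\bE\rho(u+sw)^2\le2$, its $L^{3/2}$-norm is at most $C_m\|w\|_\psi^m$. This justifies differentiation under the expectation and gives the bound.

(c) Under $\bP^u$, the process $Z$ solves \eqref{eq_SFDE} with initial law $\mu_0$, so its law is $\mu$. On $\{[u]\le1\}$ we have $|\log\rho(u)|\le2$. Finally,
\[
\bP([u]>1)+\bP^u([u]>1)\le3\,\bP([u]>1)^{1/2}\le C_p\|u\|_\psi^p.\qedhere
\]
\end{proof}

\section{Lipschitz approximation of the coefficients}

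The construction is a regularized form of McShane's extension \cite{Mc34}.

\begin{lemm}\label{lemm_extension}
Let $O$ be $T$-regular with $O\cap\supp\mu_0\ne\emptyset$, and let $\sigma$ be symmetric and positive definite on $\Lambda_T[O]$. For each $\delta>0$ there are bounded progressively measurable maps $b^\delta,\sigma^\delta$ on $[0,T]\times\cC_T$, uniformly Lipschitz in the path, which satisfy \eqref{eq_global} with constants $H_0,nH_b,nH_\sigma$ and
\[
|\varphi^\delta-\varphi|\le nH_\varphi\delta^{\alpha_\varphi}\quad\text{on }\Lambda_T[O],\qquad\varphi\in\{b,\sigma\}.
\]
\end{lemm}

\begin{proof}
Let $(y^k)_{k\ge1}$ be dense in $\{y\in\cC_T:y(0)\in\supp\mu_0\}$. For each scalar entry $\varphi_i$ of $\varphi$, put
\[
\widetilde\varphi_i(t,x):=\inf\big\{\varphi_i(t,y^k)+H_\varphi(\delta+\|x_t-y^k_t\|)^{\alpha_\varphi}:k\ge1,\ (t,y^k)\in\Lambda_T[O]\big\}.
\]
This countable infimum is finite and progressively measurable. It is $\alpha_\varphi$-H\"older in $x$ with constant $H_\varphi$, and Lipschitz with constant $H_\varphi\delta^{\alpha_\varphi-1}$. By (C), the density of $(y^k)$ and the openness of $O$, we have $\varphi_i\le\widetilde\varphi_i\le\varphi_i+H_\varphi\delta^{\alpha_\varphi}$ on $\Lambda_T[O]$.

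Let $b^\delta$ be the nearest-point projection of $\widetilde b$ onto $\{|z|\le G_b\}$. Let $\sigma^\delta$ be that of $\widetilde\sigma$ onto $\{A=A^\top:A\ge H_0^{-1}I,\ |A|\le G_\sigma\}$. Both sets are closed and convex, so the projections are $1$-Lipschitz. They fix the values of $b$ and $\sigma$ on $\Lambda_T[O]$, and the claims follow.
\end{proof}

\end{document}
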